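# The cyclotomic trace of an arithmetic scheme, by Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geisser identified the cyclotomic trace of a proper arithmetic scheme with a localization map in étale $K$-theory, and so related it to $p$-adic $L$-values. The hard step is to compare $K$ and $TC$ on henselian local rings of mixed characteristic. The known proofs use either the $p$-adic continuity of $K$-theory or the Clausen–Mathew–Morrow rigidity theorem. We replace both by a residue computation on a curve and an argument about a lowest homotopy group.

## 1. The theorem

Throughout, $p$ is an odd prime. Let $F$ be a number field with ring of integers $\mathcal O$, and let $S$ be a set of primes not dividing $p$. Let $X$ be a regular scheme, flat and proper of relative dimension $d$ over $\mathcal O_S$, and smooth over $\mathcal O_S$ above $p$. Put $\hat X=X\otimes_{\mathbb Z}\mathbb Z_p$ and consider the square

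$$
\begin{array}{ccc}
K^{\mathrm{et}}(X;\mathbb Z_p)&\longrightarrow&K^{\mathrm{et}}(X[1/p];\mathbb Z_p)\\
{\scriptstyle f}\big\downarrow&&\big\downarrow{\scriptstyle g}\\
K^{\mathrm{et}}(\hat X;\mathbb Z_p)&\longrightarrow&K^{\mathrm{et}}(\hat X[1/p];\mathbb Z_p).
\end{array}\tag{$*$}
$$

Let $\mathrm{tr}_i\colon K_i^{\mathrm{et}}(X;\mathbb Z_p)\to TC_i(X;\mathbb Z_p)$ be the cyclotomic trace.

**Theorem 1.**

(a) *The maps $K^{\mathrm{et}}(\hat X;\mathbb Z_p)\to TC(\hat X;\mathbb Z_p)\leftarrow TC(X;\mathbb Z_p)$ are equivalences, so $\mathrm{tr}_i$ is identified with $f_i$. The same holds if $\hat X$ is replaced by $X\otimes\mathbb Z_h$, where $\mathbb Z_h$ is the henselization of $\mathbb Z$ at $p$.*

(b) *The square $(*)$ is cartesian, and for every $i$ there is an exact sequence*
$$0\to\operatorname{coker}\mathrm{tr}_i\to\operatorname{coker}g_i\xrightarrow{\ \delta\ }\ker\mathrm{tr}_{i-1}\to\ker g_{i-1}\to0 .$$

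(c) *For $i>d+1$ the horizontal maps of $(*)$ are bijective on $\pi_i$. Thus $\mathrm{tr}_i$ is identified with $g_i$, and $\delta=0$.*

This contains Geisser's main result [G, Proposition 3.1 and Theorem 3.2]. He obtains $\delta=0$ for $i>d+1$ under the Lichtenbaum–Quillen conjecture, which is now a theorem. He also obtains it unconditionally in the smaller range $i\ge\frac83(d+2)(d+3)(d+4)-14$. His formula for $p$-adic $L$-values is deduced in §6.

### Previous proofs

The central point is that the trace is an equivalence mod $p$ on the strict henselizations of $X$ at points of characteristic $p$. Two proofs are known.

1. Geisser quotes the main theorem of Geisser–Hesselholt [GH2]. It rests on a continuity theorem $K_n(R;\mathbb Z/p^r)\cong\{K_n(R/p^s;\mathbb Z/p^r)\}_s$ extending work of Suslin and Panin, a continuity theorem for $TC$, and a comparison of the resulting pro-systems.

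2. The quickest modern derivation quotes the much more general rigidity theorem of Clausen–Mathew–Morrow [CMM, Theorems A and C]. Its proof uses non-unital henselian rings, excision for the fibre of the trace, and a finiteness theory for functors (pseudocoherence). The descriptions of étale $K$-theory in [CM] and of $K(1)$-local $TC$ in [BCM] are built on it.

For number rings, Blumberg–Mandell [BM1] describe the fibre of the $K(1)$-local version of $g$ by extension by zero, a point of view we also use. For its relation to $L$-values, see [SF].

### What is new

The new contribution is the proof of this central point, in §§3–4. It has two steps.

- Cauchy's formula gives $\beta(p^2)-\beta(0)=\oint\{1-p^2/t\}\cdot\beta$. This vanishes mod $p$, because $1-p^2/t$ is essentially a $p$-th power on the contour.
- For the obstruction to the comparison, McCarthy's theorem shows that every class of lowest degree has the form $\beta(p^2)-\beta(0)$.

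The proof needs no continuity along the tower $R/p^s$, no pro-systems, no homology of congruence subgroups or homological stability, no excision for ideals, and no pseudocoherence. It uses no result of [G] or [GH2].

The use of curves, transfers and divisibility in a Picard group comes from the rigidity theorems of Suslin [Su1], Gabber [Ga] and Gillet–Thomason [GT]. Reciprocity replaces homotopy invariance in [BCKS]. In those rigidity theorems the coefficients are invertible on the base. A lowest homotopy group is also examined in [CMM]. In §5, the use of proper base change follows [GH2], and the proof of (c) is a sheafified form of Geisser's argument.

## 2. Quoted results

We write $K$ for nonconnective $K$-theory, and $/p$ for the cofibre of $p$ on a spectrum. Put
$$I(T)=\operatorname{fib}\big(K(T)/p\to TC(T)/p\big).$$
Since $p$ is odd, the homotopy groups of any spectrum mod $p$ are killed by $p$.

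We use standard étale cohomology, Quillen's localization sequence, and the following formal properties.

- $K$ and $TC$ are localizing invariants of perfect complexes, and the trace is multiplicative [TT, BM2, BGT]. So $I$ has localization sequences with supports, Nisnevich Mayer–Vietoris sequences, push-forward along flat proper maps, and a compatible $K$-module structure.
- $TC/p$ satisfies étale hyperdescent [GH1, §3], [CM, §5], and vanishes on $\mathbb Z[1/p]$-schemes.
- On simplicial rings, $TC/p$ has no homotopy below degree $-1$, and it commutes with geometric realizations and filtered colimits [CMM, 2.5–2.7]. These are general facts about connective cyclotomic spectra, independent of $K$-theory and of rigidity.

We also use four theorems. Both earlier routes to Theorem 1 use them as well.

**(M) McCarthy** [Mc, DGM]. If a map of simplicial rings is surjective on $\pi_0$ with nilpotent kernel, it induces an equivalence on $I$, formed with connective $K$-theory.

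**(GL) Characteristic $p$** [GL], [GH1, §4]. Let $Y$ be smooth of dimension at most $d$ over a perfect field of characteristic $p$. Then $K_n(Y;\mathbb Z/p)=0$ for $n>d$, and $I$ vanishes on the strict henselizations of $Y$.

**(GS) Gabber–Suslin** [Ga, Su2]. On a $\mathbb Z[1/p]$-scheme, the étale homotopy sheaves of $K/p$ are $\mu_p^{\otimes m}$ in degree $2m\ge0$ and zero in odd positive degrees. We use this only for regular schemes, which have no negative $K$-groups.

**(LQ) Lichtenbaum–Quillen** (Voevodsky–Rost; see [V, RØ]). Let $T$ be a regular noetherian $\mathbb Z[1/p]$-scheme of finite dimension whose residue fields have $\mathrm{cd}_p\le c$, where $c\ge2$. Then $K_n(T;\mathbb Z/p^r)\to K_n^{\mathrm{et}}(T;\mathbb Z/p^r)$ is bijective for $n\ge c-1$. This is not needed for (a) or (b).

## 3. Two sections congruent modulo $p^2$

For a scheme $T$ flat over $\mathbb Z$, put
$$E(T)=\operatorname{fib}\big(I(T)\to I(T\otimes\mathbb F_p)\big),\qquad E_n=\pi_nE .$$
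Then $E$ inherits from $I$ the exact sequences, push-forwards and $K$-module structure. It commutes with filtered colimits of rings, and $pE_n=0$.

For a henselian local ring $(R,\mathfrak m)$, let $R\{t_1,\dots,t_q\}$ be the henselization of $R[t_1,\dots,t_q]$ at $(\mathfrak m,t_1,\dots,t_q)$.

**Lemma 2.** *Let $R$ be a noetherian henselian local ring of residue characteristic $p$, without $p$-torsion. The two $R$-algebra maps $R\{t\}\to R$ given by $t\mapsto0$ and $t\mapsto p^2$ induce the same map on $E_n$.*

*Proof.* Put $a_0=0$ and $a_1=p^2$. A class in $E_n(R\{t\})$ comes from some $\beta\in E_n(U)$, where $(U,x)$ is an étale neighbourhood of $(\mathfrak m,t)\in\mathbb A^1_R$ with the same residue field. The section $t=a_i$ lifts uniquely to a section $s_i\colon\operatorname{Spec}R\to U$ through $x$. We must show that $s_0^*\beta=s_1^*\beta$.

Let $D_i$ be the image of $s_i$, and put $D=D_0\cup D_1$. Every open neighbourhood of $x$ contains $D$, so we may shrink $U$ freely. We may therefore assume that $D_i$ is the whole zero scheme of $t-a_i$ in $U$.

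We may also assume that $U$ is standard étale, hence open in $\operatorname{Spec}R[t,y]/(h)$ with $h$ monic in $y$. Homogenizing $h$ makes $U$ an open subscheme of a flat projective plane curve $\rho\colon C\to\operatorname{Spec}R$. The sections $D_i$ are closed in $C$.

**Step 1: a Kummer sequence.** On the small étale site of $C$, let $\mathcal U_j$ be the sheaf of units congruent to $1$ modulo $p^j$. Since $p$ is odd,
$$(1+pz)^p=1+p^2\phi(z),\qquad\phi\in\mathbb Z[z],\quad\phi(z)\equiv z\pmod p,\quad\phi'(z)=(1+pz)^{p-1}.$$
The fibre of the $p$-th power map $\mathcal U_1\to\mathcal U_2$ over a unit $1+p^2b$ is the scheme $\phi(z)=b$. By the displayed formulas, it is affine, étale and surjective over its base, and it is an isomorphism modulo $p$. So there is an exact sequence
$$0\to N\to\mathcal U_1\xrightarrow{\ p\ }\mathcal U_2\to0,$$
in which $N$ is killed by $p$ and restricts to zero on the closed fibre of $C$. By proper base change,
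$$H^*(Z,N|_Z)=0\quad\text{for every closed subscheme }Z\subseteq C.\tag{1}$$

**Step 2: the contour.** The unit $\gamma=(t-p^2)/t$ lies in $\mathcal U_2(U\setminus D)$. Use it to glue a $\mathcal U_2$-torsor $P$ on $C$, with sections $\tau$ over $U$ and $\sigma$ over $C\setminus D$ satisfying $\sigma=\gamma\tau$.

Since $H^2(C,N)=0$, there are a $\mathcal U_1$-torsor $Q$ and a map $\psi\colon Q\to P$ with $\psi(um)=u^p\psi(m)$. A $\mathcal U_1$-torsor is a line bundle with a trivialization modulo $p$, and such a trivialization lifts near $x$. So, after shrinking $U$, there is a section $e\in Q(U)$. Write $\psi(e)=w\tau$ with $w\in\mathcal O(U)^\times$.

Let $V=\psi^{-1}(\sigma)$. This is an $N$-torsor on $C\setminus D$. By Step 1 and descent of affine morphisms, it is represented by an étale scheme over $C\setminus D$.

Let $Z=C\setminus U$, with its reduced structure. By (1), $V\times_CZ\to Z$ has a section. The image of this section is open in $V\times_CZ$, so the rest of $V\times_CZ$ is closed in $V$. Delete it from $V$. Now $V\to C$ is étale and is an isomorphism over $Z$. Thus $(U,V)$ is an elementary Nisnevich cover of $C$. Put $W=U\times_CV$.

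Over $V$ we have the tautological section $m$ of $Q$, with $\psi(m)=\sigma$. Over $W$, write $m=ue$. Then $\gamma\tau=\psi(ue)=u^pw\tau$, so
$$\frac{t-p^2}{t}=w\,u^p\quad\text{on }W,\qquad w\in\mathcal O(U)^\times,\quad u\in\mathcal O(W)^\times.\tag{2}$$

**Step 3: Cauchy's formula.** Using the Mayer–Vietoris boundary of $(U,V)$, define
$$\oint\colon\ E_{n+1}(W)\xrightarrow{\ \partial\ }E_n(C)\xrightarrow{\ \rho_*\ }E_n(R).$$
This map kills classes restricted from $U$. Write $\{v\}\in K_1$ for the class of a unit $v$. We claim that, up to a sign independent of $i$,
$$\oint\{t-a_i\}\cdot\beta=s_i^*\beta.\tag{3}$$

The cover $(U,V)$ refines the Zariski cover $(U,C\setminus D_i)$, and $\{t-a_i\}\cdot\beta$ is already defined on the overlap $U\setminus D_i$. By naturality we may compute $\partial$ with this Zariski cover, where it is the composite
$$E_{n+1}(U\setminus D_i)\to E_n(U\text{ on }D_i)\cong E_n(C\text{ on }D_i)\to E_n(C).$$
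In $K$-theory, the boundary of $\{t-a_i\}$ is $[\mathcal O_{D_i}]\in K_0(U\text{ on }D_i)$. Hence the first arrow sends $\{t-a_i\}\cdot\beta$ to $[\mathcal O_{D_i}]\cdot\beta=s_{i*}s_i^*\beta$. Since $\rho_*s_{i*}=\mathrm{id}$, this proves (3).

By (2) and (3),
$$\pm(s_1^*\beta-s_0^*\beta)=\oint\{w\}\cdot\beta+p\oint\{u\}\cdot\beta .$$
The first term vanishes because $\{w\}\cdot\beta$ is defined on $U$. The second vanishes because $pE_n(R)=0$. ∎

## 4. The comparison in mixed characteristic

Let $\mathcal R$ be the class of regular henselian local rings $R$ of mixed characteristic $(0,p)$ for which $(R/p)_{\mathrm{red}}$ is regular. It is closed under $R\mapsto R\{t_1,\dots,t_q\}$.

**Proposition 3.** *For every $R\in\mathcal R$, the map $I(R)\to I(R/p)$ is an equivalence.*

*Proof.* Negative $K$-groups are nil-invariant and vanish for regular rings. So they vanish for $R$ and $R/p$ whenever $R\in\mathcal R$, and we may use connective $K$-theory in this proof. In particular $E_n(R)=0$ for $n<-3$.

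Suppose the proposition is false. Let $n$ be the least integer such that $E_n(R)\ne0$ for some $R\in\mathcal R$, and fix such an $R$.

Let $A_q$ be the henselization of
$$R[t_0,\dots,t_q]/(t_0+\dots+t_q-p^2)$$
at $(\mathfrak m,t_0,\dots,t_q)$. These rings form a simplicial ring $A_\bullet$, in which $\theta\colon[q']\to[q]$ acts by $t_i\mapsto\sum_{\theta(j)=i}t_j$. We have $A_q\cong R\{t_1,\dots,t_q\}\in\mathcal R$. The two faces $A_1\to A_0=R$ are the maps of Lemma 2.

It follows that $p^2=0$ in $\pi_0A_\bullet$. So $\pi_0A_\bullet\to\pi_0(A_\bullet/p)=(\pi_0A_\bullet)/p$ is surjective with nilpotent kernel. By (M),
$$I(A_\bullet)\simeq I(A_\bullet/p).\tag{4}$$

For $B_\bullet=A_\bullet$ or $A_\bullet/p$, the spectrum $I(B_\bullet)$ is the realization of the spectra $I(B_q)$. For $TC/p$ this was recalled in §2. For $K$ it is standard, for the following reason.

Each $B_q\to\pi_0B_\bullet$ is a surjection of local rings. So all the groups $K_0$ are $\mathbb Z$, and a matrix over $B_q$ is invertible exactly when its image over $\pi_0B_\bullet$ is. The monoid of homotopy invertible matrices that defines $K(B_\bullet)$ is therefore the simplicial group $GL(B_\bullet)$. On identity components, $|K(B_q)|\to K(B_\bullet)$ is then a map of infinite loop spaces, compatible with the homology isomorphisms from $|BGL(B_q)|$ to both sides. Hence it is an equivalence.

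Thus (4) says that $|E(A_q)|=0$. By the choice of $n$, no $E(A_q)$ has homotopy below degree $n$. Therefore
$$0=\pi_n|E(A_q)|=\operatorname{coker}\big(d_0-d_1\colon E_n(A_1)\to E_n(R)\big).$$
But $d_0=d_1$ on $E_n$ by Lemma 2. So $E_n(R)=0$, a contradiction. ∎

## 5. Proof of Theorem 1

The spectra in the theorem are $p$-complete, so equivalences can be checked mod $p$. Let $\mathcal K$ and $\mathcal I$ be the étale hypersheafifications of $K/p$ and $I$. There is a fibre sequence
$$\mathcal I\to\mathcal K\to TC/p .$$
On each étale site below, the $p$-cohomological dimensions of the affine objects are uniformly bounded. Hence these hypersheaves are the limits of their Postnikov towers [CM, Proposition 2.10], and $\mathcal K(T)=K^{\mathrm{et}}(T;\mathbb Z/p)$.

**The homotopy sheaves of $\mathcal I$.** Let $T$ be $X$, $\hat X$ or $X\otimes\mathbb Z_h$, and let $j\colon T[1/p]\to T$ be the inclusion. Let $R$ be a strict henselization of $T$ at a point of characteristic $p$. Then $R\in\mathcal R$, and $(R/p)_{\mathrm{red}}$ is a strict henselization of a smooth scheme over a finite field. By Proposition 3, (M) and (GL), the stalk of $\mathcal I$ at this point is
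$$I(R)\simeq I(R/p)\simeq I\big((R/p)_{\mathrm{red}}\big)=0 .$$
On $T[1/p]$ we have $\mathcal I=\mathcal K$. So by (GS) the only nonzero homotopy sheaves of $\mathcal I$ are
$$\pi_{2m}\mathcal I=j_!\mu_p^{\otimes m},\qquad m\ge0.\tag{5}$$
These identifications are compatible with pullback from $X$.

**Proof of (a).** The schemes $\hat X$ and $X\otimes\mathbb Z_h$ are proper over henselian local rings, and the sheaves (5) vanish on their closed fibres. By proper base change these sheaves have no cohomology. Hence $\mathcal I(\hat X)=\mathcal I(X\otimes\mathbb Z_h)=0$, so the trace is an equivalence for both schemes.

For any ring $A$, the map $A\to A\otimes\mathbb Z_p$ is an equivalence of spectra mod $p$. The same then holds for $THH$, which is a colimit of smash powers, and hence for $TC$. Zariski descent gives $TC(X)/p\simeq TC(\hat X)/p$. The argument for $\mathbb Z_h$ is identical.

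**Proof of (b).** Say that a functor *glues* if its values on $X$, $X[1/p]$, $\hat X$ and $\hat X[1/p]$ form a cartesian square.

For any torsion sheaf $M$ on $X$, the functor $R\Gamma(-,M)$ glues. Indeed, proper base change along $X\to\operatorname{Spec}\mathcal O_S$ reduces this to the case $X=\operatorname{Spec}\mathcal O_S$. In that case, with $\mathbb Z_h$ in place of $\mathbb Z_p$, the assertion is étale excision. Passing from the henselizations of $\mathcal O_S$ to its completions changes neither the residue fields nor the absolute Galois groups of the fraction fields. So it changes neither lower term of the square.

By (5) and the Postnikov tower, $\mathcal I$ glues. So does $TC/p$, because its left vertical map is an equivalence and its right column is zero. Hence $\mathcal K$ glues, and $(*)$ is cartesian.

Let $\Psi$ be the common fibre of $f$ and $g$. We obtain a map of short exact sequences
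$$
\begin{array}{ccccccccc}
0&\to&\operatorname{coker}f_i&\to&\pi_{i-1}\Psi&\to&\ker f_{i-1}&\to&0\\
&&\downarrow&&\|&&\downarrow\\
0&\to&\operatorname{coker}g_i&\to&\pi_{i-1}\Psi&\to&\ker g_{i-1}&\to&0 .
\end{array}
$$
The snake lemma and (a) give the exact sequence in (b).

**Proof of (c).** Call a spectrum *$d$-truncated* if it has no homotopy above degree $d$. For $T$ affine and étale over $\hat X$, consider
$$K(T)/p\longrightarrow K(T[1/p])/p\longrightarrow\mathcal K(T[1/p]).$$
By localization, the fibre of the first map is $K((T\otimes\mathbb F_p)_{\mathrm{red}})/p$, which is $d$-truncated by (GL). The residue fields of $T[1/p]$ have $\mathrm{cd}_p\le d+2$, so the fibre of the second map is $d$-truncated by (LQ). Hence the fibre of the composite is $d$-truncated.

The presheaf $T\mapsto\mathcal K(T[1/p])$ is already a hypersheaf. Hypersheafification and global sections preserve fibre sequences and $d$-truncated objects. So the fibre of $\mathcal K(\hat X)\to\mathcal K(\hat X[1/p])$ is $d$-truncated.

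By extensions the same holds mod $p^r$, and by passing to the limit it holds with $\mathbb Z_p$-coefficients. By (b), the two horizontal maps of $(*)$ have the same fibre. Both are therefore bijective on $\pi_i$ for $i>d+1$. In this range $\operatorname{coker}\mathrm{tr}_i\to\operatorname{coker}g_i$ is onto, so $\delta=0$. ∎

## 6. The $L$-value formula

For completeness we deduce Geisser's formula [G, Theorem 4.5 and Corollary 4.6]. The arithmetic input is the same as his, and nothing in this section is new.

Let $F$ be totally real and let $i>1$ be odd. Let $G$ be the Galois group of the maximal extension of $F$ unramified outside $p\infty$, and let $\omega$ be the Teichmüller character. For $\mathfrak p\mid p$, put $w_{\mathfrak p}=|H^0(F_{\mathfrak p},\mathbb Q_p/\mathbb Z_p(1-i))|$.

**Corollary 4.** *The group $K_{2i-1}(\mathcal O)\otimes\mathbb Z_p\cong K^{\mathrm{et}}_{2i-1}(\mathcal O;\mathbb Z_p)$ is free of rank $[F:\mathbb Q]$. The following are equivalent:*

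- *$\mathrm{tr}_{2i-1}$ is injective;*
- *$\mathrm{tr}_{2i-1}$ has finite cokernel;*
- *$H^2(G,\mathbb Q_p/\mathbb Z_p(1-i))=0$ (Schneider's conjecture at $1-i$).*

*When they hold,*
$$|\operatorname{coker}\mathrm{tr}_{2i-1}|\cdot|H^2(G,\mathbb Z_p(i))|=\prod_{\mathfrak p\mid p}w_{\mathfrak p}\cdot|L_p(F,\omega^{1-i},i)|_p^{-1}.$$
*If $p$ is unramified in $F$ and $i\not\equiv1\pmod{p-1}$, then $TC_{2i-1}(\mathcal O;\mathbb Z_p)$ is also free of rank $[F:\mathbb Q]$, and every $w_{\mathfrak p}$ is $1$.*

*Proof.* Write
$$H^j=H^j(G,\mathbb Z_p(i)),\qquad P^j=\prod_{\mathfrak p\mid p}H^j(F_{\mathfrak p},\mathbb Z_p(i)),\qquad D^j=H^j(G,\mathbb Q_p/\mathbb Z_p(1-i))^\vee .$$
The schemes $\operatorname{Spec}\mathcal O[1/p]$ and $\operatorname{Spec}F_{\mathfrak p}$ have cohomological dimension $2$ for these coefficients. So Theorem 1(c) and the descent spectral sequence identify $\mathrm{tr}_{2i-1}$ with $H^1\to P^1$. Quillen's finite generation theorem, localization and (LQ) identify $K_{2i-1}(\mathcal O)\otimes\mathbb Z_p$ with $H^1$.

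The Poitou–Tate sequence [Mi, I.4.10] reads
$$0\to D^2\to H^1\to P^1\to D^1\to H^2\to P^2\to D^0\to0 .$$
The group $H^2$ is finite [So], and $|P^2|=\prod w_{\mathfrak p}$ by local duality. Tate's Euler characteristic formulas then show that $H^1$ and $P^1$ both have rank $[F:\mathbb Q]$. The torsion of $H^1$ is $H^0(G,\mathbb Q_p/\mathbb Z_p(i))$, which vanishes because complex conjugation acts by $-1$. This proves the freeness and the three equivalences.

If $D^2=0$, the sequence gives
$$|\operatorname{coker}\mathrm{tr}_{2i-1}|\cdot|H^2|=|P^2|\cdot|D^1|/|D^0| .$$
In that case $|D^0|/|D^1|=|L_p(F,\omega^{1-i},i)|_p$. This is the Bayer–Neukirch form [BN, Theorem 6.1] of the main conjecture, proved by Wiles [W].

Finally, if $p$ is unramified then $[F_{\mathfrak p}(\mu_p):F_{\mathfrak p}]=p-1$. So $H^0(F_{\mathfrak p},\mathbb Q_p/\mathbb Z_p(m))=0$ unless $p-1$ divides $m$. Taking $m=i$ shows that $P^1$ is torsion-free, and taking $m=1-i$ gives $w_{\mathfrak p}=1$. ∎
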